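\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sloc}{\mathrm{sloc}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral multipliers for Grushin operators]{The range of the $p$-specific spectral multiplier theorem for Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Niedorf proved an $L^p$-spectral multiplier theorem of order $s>(d_1+d_2)(1/p-1/2)$ for the Grushin operator $-\Delta_x-|x|^2\Delta_y$ on $\R^{d_1}\times\R^{d_2}$ when $1<p\le\min\{\frac{2d_1}{d_1+2},\frac{2(d_2+1)}{d_2+3}\}$. We extend it to $p\le\frac{2d_1}{d_1+1}$ if $d_2\ge d_1$, and to $p\le\frac{2(d_1-1)}{d_1}$ if $d_2<d_1$. The theorem fails for $p>\frac{2d_1}{d_1+1}$ in all dimensions, so the first range is optimal. For $d_2>d_1$ we also find the critical order on a further interval of exponents. The proofs use the rotational symmetries of the two layers to reduce the problem to the recent Euclidean local smoothing and square function theorems.
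\end{abstract}

\maketitle

\section{Introduction}

A non-negative self-adjoint differential operator $L$ on a $d$-dimensional manifold has a bounded Borel functional calculus on $L^2$. One would like to know how smooth $F$ must be for $F(L)$ to be bounded on $L^p$ as well. Smoothness is measured by
\[
\|F\|_{\sloc,s}=\sup_{t>0}\|\chi F(t\,\cdot)\|_{L^2_s(\R)},
\]
where $\chi$ is a bump function on $(0,\infty)$ and $L^2_s$ is the Sobolev space of order $s$. In view of duality we take $1<p<2$, and we write
\[
\sigma=1/p-1/2 .
\]

For the Laplacian on $\R^d$, any $s>d/2$ serves for all $p$ at once \cite{Ho}. For a single $p$ the critical order is $\max\{d\sigma,1/2\}$. This was long known only for restricted $p$, for instance in the Stein--Tomas range $p\le 2(d+1)/(d+3)$. It now follows for all $p$ from OpenAI's proof of the local smoothing conjecture \cite{OAI,Wa}.

For sub-Laplacians on Carnot groups, the theorem of Christ \cite{Ch} and Mauceri and Meda \cite{MaMe} involves the homogeneous dimension. M\"uller and Stein \cite{MuSt} and Hebisch \cite{He} found that the topological dimension $d$ suffices on Heisenberg groups. Martini, M\"uller and Nicolussi Golo \cite{MMN} showed in great generality that $s\ge d\sigma$ is necessary. Matching upper bounds for $p>1$ are scarce. On Heisenberg groups they were obtained only recently, by M\"uller, Niedorf, Seeger and Stovall \cite{MNSS}.

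We consider the Grushin operator
\[
L=-\Delta_x-|x|^2\Delta_y,\qquad (x,y)\in\R^{d_1}\times\R^{d_2},\quad d=d_1+d_2 .
\]
The condition $s>d/2$ for all $p$ is due to Martini and Sikora \cite{MS} when $d_1\ge d_2$, and to Martini and M\"uller \cite{MM} in general. In the range
\begin{equation}\label{eq:old}
1<p\le\min\Big\{\frac{2d_1}{d_1+2},\frac{2(d_2+1)}{d_2+3}\Big\},
\end{equation}
Chen and Ouhabaz \cite{CO} proved that $s>d\sigma$ suffices when $d_1\ge d_2$, and Niedorf \cite{Ni} settled the case $d_2>d_1$. To our knowledge \eqref{eq:old} is still the largest range in the literature. It is also the range in Singh's recent work \cite{Si} on maximal and square functions. We enlarge it as follows.

\begin{theorem}\label{thm:A}
Suppose that
\[
1<p\le\frac{2d_1}{d_1+1}\ \text{ and }\ d_2\ge d_1,\qquad\text{or}\qquad 1<p\le\frac{2(d_1-1)}{d_1}\ \text{ and }\ d_2\ge1 .
\]
If $s>d\sigma$, then every bounded Borel function $F$ satisfies
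\begin{equation}\label{eq:MH}
\|F(L)\|_{p\to p}\le C_{p,s}\|F\|_{\sloc,s}.
\end{equation}
If $\delta>d\sigma-1/2$, then
\begin{equation}\label{eq:BR}
\sup_{t>0}\|(1-tL)_+^\delta\|_{p\to p}<\infty .
\end{equation}
\end{theorem}

For larger $p$ a second order appears. Put
\[
s_*(p)=\max\Big\{d\sigma,\ \frac13+\Big(\frac{d_1}3+d_2\Big)\sigma\Big\}=d\sigma+\frac{(1-2d_1\sigma)_+}{3}.
\]
Then $s_*(p)>d\sigma$ exactly when $p>2d_1/(d_1+1)$.

\begin{theorem}\label{thm:B}
Let $d_2\ge d_1$ and $\sigma\ge 1/(6d_2-4d_1)$. Then \eqref{eq:MH} holds for $s>s_*(p)$, and \eqref{eq:BR} holds for $\delta>s_*(p)-1/2$.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $d_1,d_2\ge1$, $1<p<2$ and $s,\delta\ge0$. Then \eqref{eq:MH} implies $s\ge s_*(p)$, and \eqref{eq:BR} implies $\delta\ge s_*(p)-1/2$.
\end{theorem}

Thus, for $d_2\ge d_1$, Niedorf's theorem holds if and only if $p\le 2d_1/(d_1+1)$. This covers all dimensions in which \cite{Ni} improves on \cite{CO}. For $d_2<d_1$ our range does not depend on $d_2$, and it exceeds the Stein--Tomas range of $\R^d$ once $d_1>d_2+3$. In this case we fall short of a complete answer: the interval $2(d_1-1)/d_1<p\le 2d_1/(d_1+1)$ is not decided here.

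Theorems \ref{thm:A} and \ref{thm:B} rest on two Euclidean results which are at present available as preprints. These are the local smoothing theorem \cite{OAI,Wa} and Temur's square function estimate for the cone \cite{Te}. The second case of Theorem \ref{thm:A} needs only local smoothing in $\R^{d_1-1}$. The first case with $d_1=2$ and the second case with $d_1=3$ need only the published results \cite{BD,Co,GWZ}. Theorem \ref{thm:C} needs none of these.

As in \cite{MM,Ni}, we truncate $F(L)$ dyadically along the spectrum of $T=(-\Delta_y)^{1/2}$. In place of $L^p\to L^2$ restriction estimates on $\R^d$, we then use one of two symmetries.

In the variable $y$, the operator $F(L)$ is a radial Fourier multiplier whose values are the Hermite multipliers $F(-\Delta+a^2|x|^2)$. Radial multipliers can be controlled by square functions, an idea going back to \cite{CGT}; square functions are also the main tool in \cite{MNSS}. Local smoothing in $\R^{d_2}$ leaves us with a mean square in $a$. We estimate it by spectral averaging, a device from the theory of random Schr\"odinger operators \cite{SW}, which removes the potential. This is efficient when $d_2\ge d_1$.

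In the variable $x$, the values of $F(L)f$ on a ray from the origin depend only on the averages of $f$ around that ray. These are spherical means on $\Sp^{d_1-1}$, and stereographic projection turns them into Euclidean spherical means. This gives the second case of Theorem \ref{thm:A}.

The obstruction in Theorem \ref{thm:C} is a Knapp example at $x=0$, where the motion in $y$ stalls. Lee and Ryu \cite{LR} found an excess over the Euclidean index of a similar form for Hermite expansions.

Section \ref{sec:euc} collects the Euclidean estimates, and Section \ref{sec:trunc} treats the truncation. Sections \ref{sec:sq} and \ref{sec:vec} contain the two estimates for Hermite operators. The theorems are proved in Sections \ref{sec:proof} and \ref{sec:sharp}.

\medskip
We close with notation. From now on $n=d_1$, $m=d_2$, $q=p'$ and $D=-i\nabla$. In a mixed norm $L^p_xL^2_a$ the $L^2$ norm is taken first. The letters $J,K$ denote powers of two. We fix $\chi\in C_c^\infty((1/2,2))$ with $0\le\chi\le1$ and $\sum_{j\in\mathbb Z}\chi(2^j\cdot)=1$ on $(0,\infty)$. We put $\chi_0=\sum_{j\ge0}\chi(2^j\cdot)$ and $\chi_0(0)=1$.

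The parameter $R$ is large, $\eps>0$ is arbitrarily small, and $N$ is arbitrarily large. We write $A\lessapprox B$ if $A\le C_\eps R^{C\eps}B$ with $C$ independent of $\eps$. A term is \emph{negligible} if its norm is $O(R^{-N})$ times the norm of the input, for every $N$. We freely use that bounded linear operators between $L^q$ spaces extend to Hilbert space valued functions.

\section{Euclidean estimates}\label{sec:euc}

For $W\ge8$, let $\{\tau\}$ be a boundedly overlapping cover of the unit sphere by caps of radius $W^{-1/2}$. In dimension one the caps are the two points $\pm1$. Let $g^*(\omega)$ be the supremum of the averages of $|g|$ over all tubes of length $W$ and radius $W^{1/2}$ with direction $\omega$.

\begin{proposition}\label{prop:euc}
Let $k\ge2$.
\begin{enumerate}
\item If $2\le q<\infty$ and $\gamma>(k(\frac12-\frac1q)-\frac12)_+$, then
\[
\|e^{\pm it|D|}g\|_{L^q(\R^k\times[1,2])}\lesssim\|g\|_{W^{\gamma,q}(\R^k)}.
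\]
\item $\|g^*\|_{L^k(\Sp^{k-1})}\lesssim_\eps W^{-1+\eps}\|g\|_{L^k(\R^k)}$.
\item Let $q=2k/(k-1)$. If $G_\tau$ is a function on $\R^{k+1}$ with spectrum in $\{(\xi,\lambda):|\xi|\sim1,\ \xi/|\xi|\in\tau,\ |\lambda-|\xi||\lesssim1/W\}$, then
\[
\Big\|\sum_\tau G_\tau\Big\|_q\lesssim_\eps W^\eps\Big\|\Big(\sum_\tau|G_\tau|^2\Big)^{1/2}\Big\|_q .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the local smoothing theorem of \cite{OAI}; see \cite[Theorem 1.1]{Wa}. Part (2) is the rescaled Kakeya maximal estimate, a known consequence of (1); see \cite{Tao}. Part (3) is proved in \cite{Te}. For $k=2$ the three statements are in \cite{GWZ,Co}, and (1) for $q\ge2(k+1)/(k-1)$ follows from \cite{BD}.
\end{proof}

We draw two consequences. The first combines (2) and (3) in the manner of C\'ordoba \cite{Co}. For integers $W/8\le j\le8W$, let
\[
\Sigma_{j,\tau}=\{\xi\in\R^n: j\le W|\xi|<j+1,\ \xi/|\xi|\in\tau\}.
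\]

\begin{lemma}\label{lem:slab}
Let $n\ge1$, $1\le p\le2$ and $\sum_jc_j^2\le1$. Then
\[
\Big\|\Big(\sum_jc_j^2\|\hat h\|_{L^2(\Sigma_{j,\tau})}^2\Big)^{1/2}\Big\|_{\ell^p_\tau}\lesssim_\eps W^{\frac{(n-1)\sigma}2-\min\{\frac12,n\sigma\}+\eps}\|h\|_p .
\]
\end{lemma}

\begin{proof}
For $p=2$ this is Plancherel's theorem. For $p=1$, use $|\hat h|\le\|h\|_1$, $|\Sigma_{j,\tau}|\sim W^{-(n+1)/2}$ and $\#\{\tau\}\sim W^{(n-1)/2}$. By interpolation, only $p=2n/(n+1)$ with $n\ge2$ remains. By duality and the Cauchy--Schwarz inequality in $j$, it suffices to prove
\begin{equation}\label{eq:slabdual}
\Big\|\sum_j\Big|\sum_\tau g_{j,\tau}\Big|^2\Big\|_{q/2}\lesssim W^{(n-1)\sigma-1+C\eps}\Big\|\sum_j\|g_{j,\tau}\|_2^2\Big\|_{\ell^{q/2}_\tau}
\end{equation}
for $g_{j,\tau}$ with spectrum in $\Sigma_{j,\tau}$.

Let $\phi\ne0$ be a Schwartz function with spectrum in $[-1,1]$. Apply Proposition \ref{prop:euc}(3) to $G_\tau(x,t)=\phi(t/W)\sum_j\pm e^{ijt/W}g_{j,\tau}(x)$, with random signs depending only on $j$. By Khintchine's inequality, the left side of \eqref{eq:slabdual} is $\lesssim W^{2\eps}\|\sum_{j,\tau}|g_{j,\tau}|^2\|_{q/2}$.

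We have $|g_{j,\tau}|^2\lesssim|g_{j,\tau}|^2*w_\tau$, where $w_\tau$ is an even, $L^1$-normalized, rapidly decaying weight adapted to a tube of length $W$ and radius $W^{1/2}$ with direction in $\tau$. For $g\in L^n$ and every $\omega\in\tau$ we have $\|w_\tau*g\|_\infty\lesssim g^*(\omega)$. Hence Proposition \ref{prop:euc}(2) gives
\[
\big\|\,\|w_\tau*g\|_\infty\big\|_{\ell^n_\tau}\lesssim W^{\frac{n-1}{2n}-1+\eps}\|g\|_n .
\]
Since $(q/2)'=n$ and $\sigma=1/(2n)$, duality yields \eqref{eq:slabdual}.
\end{proof}

The second consequence concerns $\Sp^{n-1}$. Let $Z_J$, $J\ge1$, multiply the spherical harmonics of degree $l$ by $\chi_0(l/J)$. The kernels of $Z_J$ and $Z_J^2$ satisfy
\begin{equation}\label{eq:zonal}
|\nabla^jz_J(\omega,\omega')|\lesssim J^{n-1+j}(1+J|\omega-\omega'|)^{-N}.
\end{equation}
We also have the usual Jackson and Bernstein inequalities (see \cite{DX})
\begin{equation}\label{eq:JB}
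\|(1-Z_J)g\|_q\lesssim J^{-2N}\|\Delta_{\Sp}^Ng\|_q,\qquad \|(Z_J-Z_{J/2})g\|_{W^{-\gamma,q}}\lesssim J^{-\gamma}\|g\|_q .
\end{equation}
Let $S_\theta g(\omega)$ be the mean of $g$ over $\{\omega':\omega\cdot\omega'=\cos\theta\}$.

\begin{lemma}\label{lem:sphere}
Let $n\ge3$, $\sigma\ge1/(2n-2)$, $J\ge2$ and $0<\theta_0\le\pi/2$. Then
\[
\int_0^{\theta_0}\|S_\theta(Z_J-Z_{J/2})g\|_q^q\,\theta^{n-2}\,d\theta\lesssim_\eps J^{1-n}(J\theta_0)^\eps\|g\|_q^q .
\]
\end{lemma}

\begin{proof}
Put $k=n-1$ and $\gamma=(k-\eps)/q$. Let $\tilde S_\rho$ be the mean over spheres of radius $\rho$ in $\R^k$. Since $q\ge2k/(k-1)$, Proposition \ref{prop:euc}(1) and the asymptotics of Bessel functions show that $\tilde S_\rho$ maps $W^{-\gamma,q}$ to $L^q(\R^k\times[1,2])$. Rescaling gives, for $0<b\lesssim1$,
\begin{equation}\label{eq:means}
\int_{\rho\sim b}\|\tilde S_\rho u\|_q^q\,\rho^{k-1}d\rho\lesssim b^{k-\gamma q}\|u\|_{W^{-\gamma,q}}^q .
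\end{equation}

By rotation invariance we may restrict $\omega=(\bar\omega,\omega_n)$ to $\omega_n\ge1/2$. In the stereographic coordinates $\omega'(v)=(2v,1-|v|^2)/(1+|v|^2)$, the set $\{\omega\cdot\omega'=\cos\theta\}$ is the sphere with centre and radius
\[
c=\frac{\bar\omega}{\omega_n+\cos\theta},\qquad\rho=\frac{\sin\theta}{\omega_n+\cos\theta}.
\]
The map $(\omega,\theta)\mapsto(c,\rho)$ is a diffeomorphism near the compact set $\{\omega_n\ge1/2,\ 0\le\theta\le\pi/2\}$, and $\rho\sim\theta$. By conformality,
\[
(\sin\theta)^{k-1}S_\theta f(\omega)=\rho^{k-1}\tilde S_\rho u(c),\qquad u(v)=\phi(v)\Big(\frac2{1+|v|^2}\Big)^{k-1}f(\omega'(v)),
\]
where $\phi\in C_c^\infty$ equals $1$ on a large ball. For $f=(Z_J-Z_{J/2})g$ we have $\|u\|_{W^{-\gamma,q}}\lesssim J^{-\gamma}\|g\|_q$ by \eqref{eq:JB}. So by \eqref{eq:means} the part $\theta\sim b$ of the integral is $\lesssim J^{-k}(Jb)^\eps\|g\|_q^q$. Now sum over dyadic $b\lesssim\theta_0$.
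\end{proof}

\section{Truncation along the spectrum of $T$}\label{sec:trunc}

Let $H_a=-\Delta+a^2|x|^2$ on $\R^n$, $a>0$. Its eigenvalues are $[k]a$, where $[k]=2k+n$. We denote the eigenprojections by $P_k^a$ and the rescaled Hermite functions by $\Phi_\nu^a$. If $f^\eta$ is the Fourier transform of $f$ in $y$, then $(G(L,T)f)^\eta=G(H_{|\eta|},|\eta|)f^\eta$; see \cite{MS}.

By Mehler's formula \cite{Th}, for $\re z>0$ the kernel of $e^{-zH_a}$ is
\begin{equation}\label{eq:mehler}
p_z(x,x')=\Big(\frac a{2\pi\sinh2az}\Big)^{\frac n2}\exp\Big(-\frac{a\coth az}4|x-x'|^2-\frac{a\tanh az}4|x+x'|^2\Big).
\end{equation}
With $\ell=\ell(t)=\sin(2at)/a$, the kernel of $e^{-itH_a}$ is, up to a unimodular factor,
\begin{equation}\label{eq:mehler2}
|2\pi\ell|^{-n/2}\exp\Big(\frac i{2\ell}\big(\cos(2at)(|x|^2+|x'|^2)-2x\cdot x'\big)\Big).
\end{equation}

Call $F$ \emph{$R$-regular} if it is supported in $[1/4,4]$ and $\|F^{(j)}\|_2\le C_jR^j$ for all $j\ge0$. In Sections \ref{sec:trunc}--\ref{sec:vec}, $F$ is $R$-regular, and constants may depend on the $C_j$. Note that $F(H_a)=0$ for $a>4$. Since $\|F\|_\infty\lesssim R^{1/2}$ and $e^{-H_a}$ is dominated by $e^{\Delta}$, we have
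\begin{equation}\label{eq:crude}
\|F(H_a)\|_{p\to2}+\|F(H_a)\|_{2\to2}+\|F(H_a)\|_{2\to q}\lesssim R^{1/2}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $k_a$ be the kernel of $F(H_a)$, and put $\mu=a^2$. Then
\[
|\partial_\mu^jk_a(x,x')|\lesssim\frac{R^{1/2}\big(R\min\{R+|x'|,1/a\}^2\big)^j}{(1+|x-x'|/R)^N(1+a|x|+a|x'|)^N}.
\]
The bound for $j=0$ also holds for all derivatives of $k_a$ in $x$ and $x'$.
\end{lemma}

\begin{proof}
With $F_1(\lambda)=e^\lambda F(\lambda)$ and $z=1-it$ we have
\begin{equation}\label{eq:subord}
k_a=\frac1{2\pi}\int\hat F_1(t)p_z\,dt,\qquad\int|\hat F_1(t)|(1+|t|/R)^Ndt\lesssim R^{1/2}.
\end{equation}
Let $a\le4$. If $\re w\sim a$, then $a\lesssim|\sinh w|,|\cosh w|\lesssim1$ and
\begin{equation}\label{eq:re}
\re\coth w\sim a|\sinh w|^{-2},\qquad\re\tanh w\sim a|\cosh w|^{-2}.
\end{equation}
Since also $|\sinh az|\lesssim a|z|$, we obtain
\begin{equation}\label{eq:gauss}
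|p_z(x,x')|\lesssim\exp\big(-c|x-x'|^2/|z|^2-ca^2(|x|^2+|x'|^2)\big).
\end{equation}
By \eqref{eq:re}, $|a\coth az|^2\lesssim\re(a\coth az)\lesssim1$, and likewise for $\tanh$. So the derivatives of $p_z$ in $x,x'$ satisfy \eqref{eq:gauss} too.

We claim that \eqref{eq:gauss} persists for complex $\mu$ with $|\mu-a^2|\le c|z|^{-1}\rho^{-2}$. Here $\rho=|z|+|x|+|x'|$ if $a|z|\le1$, and $\rho=1/a$ otherwise.

In the first case, $a\coth az$, $a\tanh az$ and $\log(2az/\sinh2az)$ are holomorphic in $\mu$ for $|\mu z^2|\le2$. Their derivatives are $O(|z|)$, $O(|z|)$ and $O(|z|^2)$, so $p_z$ changes by a bounded factor. In the second case $a$ is replaced by $\tilde a$ with $|\tilde a-a|\le ca/|z|\le ca^2$, and $w=\tilde az$ has $\re w\sim a$. By \eqref{eq:re}, if $c$ is small,
\[
\re(\tilde a\coth w)\ge a\re\coth w-ca^2|\coth w|\gtrsim a^2\ge|z|^{-2},
\]
and the same holds for $\tanh$. This proves the claim.

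By Cauchy's estimates, $\partial_\mu^jp_z$ obeys \eqref{eq:gauss} with the extra factor $(|z|\rho^2)^j$. After decreasing $c$ in \eqref{eq:gauss}, we may replace $\rho$ by $\min\{|z|+|x'|,1/a\}$. It remains to insert this in \eqref{eq:subord}.
\end{proof}

Fix a ball $B=B(x_0,R)\subseteq\R^n$. Put $X=R+|x_0|$, and let $K_0$ be the power of two in $[XR^{1/2},2XR^{1/2})$. Set $\beta_K(a)=\chi(Ka)$ for $K<K_0$, and $\beta_{K_0}(a)=\chi_0(K_0a)$. For $\Omega\subseteq B$ define
\[
A_{K,\Omega}=F(L)\beta_K(T)\one_{\Omega\times\R^m},\qquad M=R\min\{1,X/K\}^2 .
\]
Only $1/8\le K\le K_0$ occurs, and then $1\lesssim M\le R$. Integrating by parts in $\eta$ and using Lemma \ref{lem:kernel}, we bound the kernel of $A_{K,\Omega}$ by
\begin{equation}\label{eq:AK}
CR^{1/2}K^{-m}\Big(1+\frac{|x-x'|}R\Big)^{-N}\Big(1+\frac{|x'|}K\Big)^{-N}\Big(1+\frac{|y-y'|}{KM}\Big)^{-N}.
\end{equation}
Thus $M$ is the number of wavelengths travelled in the second layer.

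\begin{lemma}\label{lem:reduce}
We have
\[
\|F(L)\|_{p\to p}\lessapprox1+\sup_{x_0}\ \max_{X/R^2\le K\le K_0}\|A_{K,B}\|_{p\to p}.
\]
\end{lemma}

\begin{proof}
Summing \eqref{eq:AK} over $K$, we see that the $L^1_y$ norm of the kernel of $F(L)$ is $O(R^{m+1}(1+|x-x'|/R)^{-N})$. By Schur's test, the part with $|x-x'|>R^{1+\eps}$ is negligible. Tiling $\R^n$ by cubes of diameter $R$, we therefore only need to bound $F(L)\one_{B\times\R^m}=\sum_KA_{K,B}$. Terms with $K<X/R^2$ occur only if $|x'|\sim X$ on $B$, and their sum is negligible by \eqref{eq:AK}. There are $O(\log R)$ other terms.
\end{proof}

There are two ways to pass from the Hermite operators to $A_{K,\Omega}$. Here and below $L^2_a$ stands for $L^2(I_K,K\,da)$, where $I_K=[1/(2K),2/K]$.

\begin{lemma}\label{lem:transfer}
We have $\|A_{K,\Omega}\|_{p\to p}\lessapprox M^{m\sigma}\Gamma+1$ under either of the following conditions.
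\begin{enumerate}
\item $A_{K,\Omega}$ has norm at most $\Gamma$ on $L^p_xL^2_y$.
\item $K<K_0$, $m\sigma\ge1/2$, and $\|F(H_a)h\|_{L^p_xL^2_a}\le\Gamma\|h\|_p$ for all $h$ supported in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:AK} we may confine input and output to a cube in $\R^m$ of side $O(KMR^\eps)$. H\"older's inequality on the output costs $(KMR^\eps)^{m\sigma}$. The input $f$ may be replaced by $\chi_0(KT/4)f$, and $\chi_0(KT/4)$ maps $L^p_y$ to $L^2_y$ with norm $O(K^{-m\sigma})$.

(2) Take $\tilde\chi\in C_c^\infty((0,\infty))$ equal to $1$ on the support of $\chi$. Fourier inversion gives
\[
A_{K,\Omega}=\int e^{i\theta KT}\tilde\chi(KT)G_\theta\,d\theta,\qquad G_\theta=\frac1{2\pi}\int e^{-i\theta v}\chi(v)F(H_{v/K})\one_\Omega\,dv,
\]
where $G_\theta$ acts in $x$. By Lemma \ref{lem:kernel}, $\|G_\theta\|_{p\to p}\lesssim R^{n+1}(1+|\theta|/M)^{-N}$. The norm of $e^{i\theta KT}\tilde\chi(KT)$ on $L^p_y$ grows at most polynomially in $\theta$. So the range $|\theta|>\Lambda:=MR^\eps$ is negligible.

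Since $m\sigma\ge1/2$ we have $m\ge2$. Rescale Proposition \ref{prop:euc}(1), sum over dyadic time intervals, and apply H\"older's inequality in $\theta$. This gives
\[
\|e^{-i\theta KT}\tilde\chi(KT)g\|_{L^q_yL^2(|\theta|\le\Lambda)}\lesssim\Lambda^{m\sigma+\eps}\|g\|_q .
\]
Using the dual estimate for each fixed $x$, we bound the remaining part of $A_{K,\Omega}f$ by $\Lambda^{m\sigma+\eps}\|G_\theta f\|_{L^p_{x,y}L^2_\theta}$. By Plancherel's theorem in $\theta$ and the hypothesis for each fixed $y$, the last norm is $\lesssim\Gamma\|f\|_p$.
\end{proof}

\section{Truncated square function estimates}\label{sec:sq}

We now establish the hypothesis of Lemma \ref{lem:transfer}(2). Fix $K\ge1/8$ and let $w(x)=|x|+K^{2/3}$. For $E\in[1/4,4]$ define the seminorm
\[
Q_E(g)=\Big(\sum_{k:\,E/[k]\in I_K}\|P_k^{E/[k]}g\|_2^2\Big)^{1/2}.
\]
The substitution $E=[k]a$ shows that
\begin{equation}\label{eq:QE}
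\|F(H_a)g\|_{L^2_xL^2_a}^2\sim\int|F(E)|^2Q_E(g)^2\,dE .
\end{equation}
The eigenvalue equation gives $P_k^a(-\Delta-E)g=-a^2P_k^a(|x|^2g)$ for $a=E/[k]$. Hence
\begin{equation}\label{eq:trade}
Q_E((-\Delta-E)g)\lesssim K^{-2}Q_E(|x|^2g).
\end{equation}

\begin{lemma}\label{lem:avg}
For $E\in[1/4,4]$, $a\in I_K$ and $\rho>0$,
\begin{align}
Q_E(g)&\lesssim K\|g/w\|_2,\label{eq:avg}\\
\|F(H_a)\one_{|x|\le\rho}\|_{2\to2}^2&\lesssim\rho(K+R)/K.\label{eq:local}
\end{align}
Moreover, for every $N$,
\begin{equation}\label{eq:p2}
\|F(H_a)h\|_{L^2_xL^2_a}\lessapprox K\|h/w\|_p+R^{-N}\|h\|_p .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $[k]\sim K$ and $a\in I_K$,
\begin{equation}\label{eq:Pk}
\|\one_{|x|\le\rho}P_k^a\|_{2\to2}^2\lesssim\rho/K .
\end{equation}
The Hermite functions on $\R$ satisfy $|h_l(v)|\lesssim(1+l)^{-1/4}$ for $v^2\le l+1/2$; see \cite[Section 1.5]{Th}. Hence $\int_{-r}^rh_l^2\lesssim r(1+l)^{-1/2}$ for all $r>0$. Split an eigenfunction $\sum_{|\nu|=k}c_\nu\Phi_\nu^a$ into $n$ parts, with $\nu_j\ge k/n$ in the $j$-th part. The terms of that part remain orthogonal on the slab $|x_j|\le\rho$, as one sees by integrating in the other variables. Each $\Phi_\nu^a$ in it has mass $O(\rho\sqrt{a/[k]})$ on this slab. This proves \eqref{eq:Pk}.

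Since $\sum_k|F([k]a)|^2\lesssim K\|F\|_2^2+\|F\|_2\|F'\|_2\lesssim K+R$, we obtain \eqref{eq:local}.

Next, the functions
\[
(2a/[k])^{1/2}|x|\Phi_\nu^a,\qquad k=|\nu|,\quad a=E/[k],
\]
form an orthonormal system. For different $k$, orthogonality follows from the equation $(-\Delta-E)\Phi_\nu^a=-a^2|x|^2\Phi_\nu^a$ and the symmetry of $\Delta$. For equal $k$, the Hermite recurrence gives $P_k^a|x|^2P_k^a=([k]/2a)P_k^a$. Bessel's inequality now yields $Q_E(g)\lesssim K\|g/|x|\|_2$. On the other hand, \eqref{eq:Pk} gives $Q_E(g)\lesssim K^{1/3}\|g\|_2$ if $g$ is supported in $|x|\le K^{2/3}$. Together these bounds prove \eqref{eq:avg}.

By the last assertion of Lemma \ref{lem:kernel}, we may replace $h$ in \eqref{eq:p2} by $\tilde h=\chi_0(R^{-\eps}|D|)h$, with a negligible error. Since $w(x')/w(x)\lesssim1+|x-x'|$, Young's inequality gives $\|\tilde h/w\|_2\lessapprox\|h/w\|_p$. Now apply \eqref{eq:QE} and \eqref{eq:avg}.
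\end{proof}

\begin{theorem}\label{thm:sq}
Let $K\le R^2$ and $\kappa\ge K^{-1/3}$. If $h$ is supported in $\Omega_\kappa=\{\kappa K\le w<2\kappa K\}$, then
\[
\|F(H_a)h\|_{L^p_xL^2_a}\lessapprox K^{n\sigma}\min\{1,\kappa\}^{-(1-2n\sigma)_+}\|h\|_p .
\]
\end{theorem}

\begin{proof}
Let $\|h\|_p=1$. By Lemma \ref{lem:kernel} it suffices to estimate the norm over $|x|\le KR^\eps$. There H\"older's inequality passes from $L^2$ to $L^p$ at the cost $\lessapprox K^{n\sigma}$. If $\kappa\ge R^{-\eps}$, then \eqref{eq:p2} finishes the proof. So assume $\kappa<R^{-\eps}$ and put $W=\kappa^{-2}$. Note that $W\le K^{2/3}\le\kappa K$.

\smallskip
(1) \emph{Frequency localization.} Choose smooth functions $\chi_\tau$ adapted to the sectors $\{1/4\le|\xi|\le4,\ \xi/|\xi|\in\tau\}$, whose sum is a fixed radial function equal to $1$ for $1/3\le|\xi|\le3$. Put $h_\tau=\chi_\tau(D)h$ and $h'=h-\sum_\tau h_\tau$. On the spectrum of $h'$ we have $||\xi|^2-E|\sim1+|\xi|^2$, and multiplication by $|x|^2$ does not enlarge the spectrum. Iterating \eqref{eq:trade} and then using \eqref{eq:avg}, we find
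\[
Q_E(h')\lesssim K^{1/3-2N}\big\|\big(|x|^2(-\Delta-E)^{-1}\big)^Nh'\big\|_2\lesssim K^{1/3}\kappa^{2N}.
\]
For the last step, the function in the norm is a sum of terms $m_\gamma(D)(x^\gamma h)$ with $|\gamma|\le2N$ and $|m_\gamma(\xi)|\lesssim(1+|\xi|)^{-2N}$, and the Hausdorff--Young inequality applies. By \eqref{eq:QE}, the contribution of $h'$ is negligible. It remains to estimate $\sum_\tau u_\tau$, where $u_\tau=F(H_a)h_\tau$.

\smallskip
(2) \emph{The $L^2$ estimate.} Let $g=\sum_\tau b_\tau h_\tau$ with $\max|b_\tau|=1$, and put $g_E=(W(-\Delta-E)+i)^{-1}g$. By \eqref{eq:trade} and \eqref{eq:avg},
\[
Q_E(g)\lesssim K\|g_E/w\|_2+WK^{-1}\|wg_E\|_2 .
\]
The function $g_E$ is the convolution of $h$ with a kernel which is $O((1+|x|/W)^{-N})$. So it is negligible, even with these weights, outside the $WR^\eps$-neighbourhood of $\Omega_\kappa$. Since $w\ge W$, we have $R^{-\eps}\lesssim w/(\kappa K)\lesssim R^\eps$ on that neighbourhood. Thus $Q_E(g)\lessapprox W^{1/2}\|g_E\|_2+R^{-N}$.

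By \eqref{eq:QE} and Plancherel's theorem we conclude that, for all scalars $b_\tau$,
\begin{equation}\label{eq:L2}
\Big\|\sum_\tau b_\tau u_\tau\Big\|_{L^2_xL^2_a}\lessapprox\|b_\tau\gamma_\tau\|_{\ell^2_\tau},\qquad\gamma_\tau=\Big(W\int\psi|\hat h_\tau|^2\Big)^{1/2}+R^{-N},
\end{equation}
where $\psi(\xi)=\int|F(E)|^2(1+W||\xi|^2-E|)^{-2}dE$. Let $c_j^2$ be the supremum of $\psi$ on $j\le W|\xi|<j+1$. Then $\sum_{W/8\le j\le8W}c_j^2\lesssim\|F\|_2^2\lesssim1$. Lemma \ref{lem:slab} gives
\begin{equation}\label{eq:gamma}
\|\gamma_\tau\|_{\ell^p_\tau}\lessapprox W^{(n-1)\sigma/2+(1/2-n\sigma)_+}.
\end{equation}

\smallskip
(3) \emph{The $L^1$ estimate.} Rotate so that $\tau$ is centred at $e_1$, and write $x=(x_1,\tilde x)$. We have
\[
xe^{-itH_a}=e^{-itH_a}(\cos(2at)x+\ell(t)D),\qquad|\ell(t)|\le2K .
\]
Any product of the operators $x_1/K$, $\tilde x/(\kappa K)$, $D_1$, $\tilde D/\kappa$ maps $h_\tau$ to a function of $L^2$ norm $O(1)$. This is seen on the Fourier side, using $\kappa^2K\ge1$ and $|x|\le2\kappa K$ on the support of $h$. Since $\|\hat F\|_1\lesssim R^{1/2}$, it follows that
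\[
\big\|\big(|x_1|/K+|\tilde x|/(\kappa K)\big)^Nu_\tau\big\|_{L^2_xL^2_a}\lesssim R^{1/2}.
\]
So $u_\tau$ is negligible outside the tube $|x_1|\le KR^\eps$, $|\tilde x|\le\kappa KR^\eps$. By the Cauchy--Schwarz inequality and \eqref{eq:L2},
\begin{equation}\label{eq:L1}
\|u_\tau\|_{L^1_xL^2_a}\lessapprox(K^n\kappa^{n-1})^{1/2}\gamma_\tau .
\end{equation}

\smallskip
(4) \emph{Interpolation.} The estimates \eqref{eq:L2} and \eqref{eq:L1} bound the linear map $b\mapsto\sum_\tau b_\tau u_\tau/\gamma_\tau$ on $\ell^2$ and on $\ell^1$. Its norm from $\ell^p$ to $L^p_xL^2_a$ is therefore $\lessapprox(K^n\kappa^{n-1})^\sigma$. Take $b_\tau=\gamma_\tau$ and use \eqref{eq:gamma}.
\end{proof}

\section{Truncated vector-valued estimates}\label{sec:vec}

In this section $n\ge3$, and we establish the hypothesis of Lemma \ref{lem:transfer}(1). The operators $Z_J$ act on functions on $\R^n$ in the angular variable, and they commute with $H_a$. We start with a trace estimate on rays.

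\begin{lemma}\label{lem:ray}
Let $U\ge1$, $J\ge1$ and $\alpha=J/U\le R$. For all $\omega\in\Sp^{n-1}$,
\begin{equation}\label{eq:ray}
\|Z_JF(H_a)g(r\omega)\|_{L^q([U,2U],dr)}\lessapprox\alpha^{(n-3)/2}(1+aR)^{1/2}\|g\|_2 .
\end{equation}
Moreover, $\|F(H_a)\|_{2\to\infty}\lessapprox(1+aR)^{1/2}$.
\end{lemma}

\begin{proof}
Let $G=|F|^2$, so that $|\hat G(t)|\lesssim(1+|t|/R)^{-2}$. The function $|\ell(t)|$ is comparable to the distance from $t$ to $\frac\pi{2a}\mathbb Z$. Therefore
\begin{equation}\label{eq:time}
\int(1+|t|/R)^{-2}\min\{\alpha^2,|\ell(t)|^{-1}\}\,dt\lessapprox1+aR .
\end{equation}
By \eqref{eq:mehler}, $|p_{1-it}|\lesssim\min\{1,|\ell(t)|^{-1}\}$. Represent the kernel of $G(H_a)$ as in \eqref{eq:subord}, and use \eqref{eq:time} with $\alpha=1$. This proves the last assertion.

We next prove \eqref{eq:ray} with $L^2$ in place of $L^q$. Let $Vg(r)=Z_Jg(r\omega)$ for $r\in[U,2U]$. Since $Z_J$ maps $L^2(\Sp^{n-1})$ to $L^\infty$ with norm $O(J^{(n-1)/2})$, we have $\|Ve^{-itH_a}V^*\|\lesssim\alpha^{n-1}$.

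The kernel of $Ve^{-itH_a}V^*$ is the integral in $\omega'$ of \eqref{eq:mehler2} at $(r\omega',r'\omega)$ against the kernel of $Z_J^2$. For fixed $\omega'$, Plancherel's theorem shows that \eqref{eq:mehler2} defines an operator on $L^2(dr)$ of norm $O(|\ell|^{-(n-1)/2}|\omega\cdot\omega'|^{-1/2})$. By \eqref{eq:zonal} we get $\|Ve^{-itH_a}V^*\|\lesssim|\ell|^{-(n-1)/2}$. As $n\ge3$, the two bounds give
\[
\|Ve^{-itH_a}V^*\|\lesssim\alpha^{n-3}\min\{\alpha^2,|\ell(t)|^{-1}\}.
\]
Hence $\|VF(H_a)\|^2=\|VG(H_a)V^*\|\lessapprox\alpha^{n-3}(1+aR)$ by \eqref{eq:time}. Only $|\hat G|$ was used, so this also holds for translates of $F$.

By the Sobolev embedding on $[U,2U]$, it remains to prove the same $L^2$ bound for the gradient of $F(H_a)g_1$, where $g_1=Z_J\one_{[0,4]}(H_a)g$. The operators $A_j^\pm=ax_j\mp\partial_j$ satisfy $A_j^\pm F(H_a)=F(H_a\mp2a)A_j^\pm$. Moreover $\|A_j^\pm g_1\|_2\lesssim\|g\|_2$, and $A_j^\pm g_1$ contains only spherical harmonics of degree at most $2J+1$. So the $L^2$ bound, with $4J$ in place of $J$, applies.
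\end{proof}

\begin{theorem}\label{thm:vec}
Let $n\ge3$ and $\sigma\ge1/(2n-2)$. Then every $A_{K,B}$ has norm $\lessapprox R^{n\sigma}$ on $L^p_xL^2_y$.
\end{theorem}

\begin{proof}
By duality and Plancherel's theorem, it suffices to bound
\[
(f^\eta)_\eta\mapsto(\one_BF(H_{|\eta|})f^\eta)_\eta
\]
on $L^q_xL^2_\eta$, where $a=|\eta|$ ranges over the support of $\beta_K$. Put $\bar K=\min\{K,R\}$. For these $a$ we have $\min\{R,1/a\}\sim\bar K$ and $1+aR\sim R/\bar K$. Since $n\sigma\ge1/2$,
\begin{equation}\label{eq:goal}
(R/\bar K)^{1/2}\bar K^{n\sigma}\le R^{n\sigma}.
\end{equation}
All kernel bounds below are uniform in $a$, so Schur's test applies to them in $L^q_xL^2_\eta$.

\smallskip
(1) \emph{Reduction to shells.} By Lemma \ref{lem:kernel}, up to a negligible error, the output radius $r=|x|$ and the input radius $r'=|x'|$ lie in a common interval of length $O(\bar KR^\eps)$.

The part with $r'\le1$ has norm $O(R^{1/2})$, by \eqref{eq:crude} and the inequalities of Minkowski and H\"older. The part with $r\le1$ is controlled by the last assertion of Lemma \ref{lem:ray}, H\"older's inequality and \eqref{eq:goal}.

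We cut the rest of the interval into $O(\log R)$ dyadic pieces. We may then assume that $r\in[U,2U]$ and $r'\in[U',2U']$, each within an interval of length $O(\bar KR^\eps)$. Here $U,U'\ge1$, $R^{-2}\le U/U'\le R^2$ and $U'\lesssim U+\bar KR^\eps$.

\smallskip
(2) \emph{Angular frequencies.} Choose $J_0\ge1$ with $J_0^2\sim\max\{1,UU'/\bar K\}$, and choose $J_1\sim UR^\eps$. Then $J_0\le J_1\le R^CJ_0$. On $|x|\sim U$, the operator $\Delta_\Sp^N$ is a differential operator of order $2N$ with coefficients $O(U^{2N})$. By \eqref{eq:JB} and Lemma \ref{lem:kernel}, the contribution of $(1-Z_{J_1})f$ is negligible.

It remains to treat the $O(\log R)$ functions $f_{J_0}=Z_{J_0}f$ and $f_J=(Z_J-Z_{J/2})f$, $J_0<J\le J_1$. Fix $J$ and put
\[
\alpha=J/U\lesssim R^\eps,\qquad\vartheta_J=J\bar K/(UU')\gtrsim1/J .
\]
Note that $F(H_a)f_J=Z_{2J}F(H_a)f_J$.

\smallskip
(3) \emph{Angular propagation.} Let $\vartheta\in[0,\pi/2]$ be the angle between the lines $\R\omega$ and $\R\omega'$. We claim that, for $\vartheta\ge R^\eps\vartheta_J$, the kernel of $Z_{2J}F(H_a)$ at $(r\omega,r'\omega')$ is $O(R^{1/2}(\vartheta_J/\vartheta)^N)$.

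By \eqref{eq:mehler} and \eqref{eq:gauss}, the function $\omega''\mapsto p_z(r\omega'',r'\omega')$ is $O(1)$ and is a constant multiple of $e^{\zeta\omega''\cdot\omega'}$, where
\[
|\zeta|=\frac{arr'}{|\sinh2az|}\gtrsim\frac{UU'}{\bar K(1+|t|/R)},\qquad z=1-it .
\]
We integrate it against the kernel of $Z_{2J}$, which we split with a smooth cutoff adapted to the cap of radius $\vartheta/2$ about $\omega$. By \eqref{eq:zonal}, the outer part contributes $O((J\vartheta)^{-N})$. On the cap, the gradient of $\omega''\cdot\omega'$ has size $\sim\vartheta\ge1/J$. So each integration by parts gains $J/(|\zeta|\vartheta)$. The claim now follows from \eqref{eq:subord}.

Since $U\vartheta_J$ and $U'\vartheta_J$ are $O(R^4)$, Schur's test shows that this part of the kernel is negligible. Put $\theta_0=\min\{R^\eps\vartheta_J,\pi/2\}$. Let $C_\omega$ be the set of points $r'\omega'$ in the input shell with $\vartheta\le\theta_0$. Then $|C_\omega|\lessapprox\bar K^n\alpha^{n-1}$, and we are left with
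\[
u^\eta(r\omega)=Z_{2J}F(H_{|\eta|})(\one_{C_\omega}f_J^\eta)(r\omega).
\]

\smallskip
(4) \emph{Symmetrization.} This value does not change if $f_J$ is replaced by its average $f_{J,\omega}$ over the rotations fixing $\omega$. By \eqref{eq:ray} and the inequalities of Minkowski and H\"older,
\[
\|u(r\omega)\|_{L^q_rL^2_\eta}\lessapprox\alpha^{(n-3)/2}(R/\bar K)^{1/2}(\bar K^n\alpha^{n-1})^\sigma\|\one_{C_\omega}f_{J,\omega}\|_{L^q_xL^2_\eta}.
\]
At radius $r'$ and polar angle $\theta$ from $\omega$, the function $f_{J,\omega}$ equals $S_\theta[f_J(r'\cdot)](\omega)$. Also $S_{\pi-\theta}g(\omega)=S_\theta g(-\omega)$ and $J\theta_0\le R^C$. So Lemma \ref{lem:sphere} gives, for $J>J_0$,
\[
\int_{\Sp^{n-1}}\|\one_{C_\omega}f_{J,\omega}\|_{L^q_xL^2_\eta}^q\,d\omega\lessapprox J^{1-n}\|f\|_{L^q_xL^2_\eta}^q .
\]
The same holds for $J=J_0$, since then $\theta_0\lessapprox1/J$ and $S_\theta$ is a contraction. Polar coordinates for the output contribute the factor $U^{(n-1)/q}$. Altogether the power of $\alpha$ is
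\[
\frac{n-3}2+(n-1)\sigma-\frac{n-1}q=2(n-1)\sigma-1\ge0 .
\]
Thus $\|u\|_{L^q_xL^2_\eta}\lessapprox(R/\bar K)^{1/2}\bar K^{n\sigma}\|f\|_{L^q_xL^2_\eta}$, and \eqref{eq:goal} completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proof}

For a function $G$ on $\R$ and $\iota\in\mathbb Z$, let $G^{(\iota)}=(\hat G\,\chi(2^{-\iota}|\cdot|))^\vee$. We use the following criterion.

\begin{proposition}\label{prop:CZ}
Let $1<p<2$ and $s>1/2$. Suppose that for some $c>0$
\[
\|G^{(\iota)}(\sqrt L)\|_{p\to p}\lesssim\min\{1,2^{-c\iota}\}\|G\|_{L^2_s},\qquad\iota\in\mathbb Z,
\]
for all even $G$ supported in $\{1/2\le|\lambda|\le2\}$. Then \eqref{eq:MH} holds.
\end{proposition}

\begin{proof}
This is \cite[Proposition I.22]{COSY}, in the form of \cite[Proposition 4.1]{Ni} with $p_0=1$, combined with the homogeneity of $L$ under $(x,y)\mapsto(tx,t^2y)$. That statement also requires finite propagation speed and an $L^1\to L^2$ bound for multipliers supported in $[0,1]$. The latter follows from volume doubling and Gaussian heat kernel bounds. All these properties of $L$ are proved in \cite{RS}.
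\end{proof}

Both theorems come from the following single-scale estimate.

\begin{proposition}\label{prop:main}
Suppose that $n\ge3$ and $\sigma\ge1/(2n-2)$, or that $m\ge n$ and $\sigma\ge1/(6m-4n)$. Then $\|F(L)\|_{p\to p}\lessapprox R^{s_*(p)}$ for all $R$-regular $F$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Proposition \ref{prop:main} covers all the cases in question, and $s_*(p)=d\sigma$ in Theorem \ref{thm:A}. Also $s_*(p)>1/2$ in all these cases.

Let $s>s'>s_*(p)$, and let $F$ be supported in $[1/2,2]$. Decompose $\hat F$ dyadically, and multiply the resulting pieces of $F$ by a cutoff which is supported in $[1/4,4]$ and equals $1$ on $[1/2,2]$. This gives $F=\|F\|_{L^2_{s'}}\sum_RR^{-s'}F_R$, with dyadic $R$ and $R$-regular $F_R$. Hence
\begin{equation}\label{eq:compact}
\|F(L)\|_{p\to p}\lesssim\|F\|_{L^2_{s'}}.
\end{equation}
By homogeneity, this holds for $F$ supported in any fixed compact subset of $(0,\infty)$, and so also with $\sqrt L$ in place of $L$.

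The function $(1-\lambda)_+^\delta$ on $[0,\infty)$ is the sum of a smooth compactly supported function and a function supported in $[1/2,2]$ which lies in $L^2_{s'}$ for $s'<\delta+1/2$. The first is covered by \cite[Theorem 1]{MM} and the second by \eqref{eq:compact}. With homogeneity, this proves \eqref{eq:BR}.

Now let $G$ be as in Proposition \ref{prop:CZ}, with $\|G\|_{L^2_s}=1$. Let $\psi\in C_c^\infty(\R\setminus\{0\})$ be even and equal to $1$ for $1/4\le|\lambda|\le4$. For $\iota\ge0$, the function $\psi G^{(\iota)}$ has $L^2_{s'}$ norm $O(2^{-\iota(s-s')})$, so \eqref{eq:compact} applies. The function $(1-\psi)G^{(\iota)}$ has Schwartz seminorms $O(2^{-\iota})$. For $\iota<0$, $G^{(\iota)}$ is a dilate of a function with bounded Schwartz seminorms. These last two terms are covered by \cite[Theorem 1]{MM}. Proposition \ref{prop:CZ} gives \eqref{eq:MH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
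By Lemma \ref{lem:reduce} we have to bound $A_{K,B}$ for $X/R^2\le K\le K_0$. Under the first hypothesis, Theorem \ref{thm:vec} and Lemma \ref{lem:transfer}(1) give the bound $M^{m\sigma}R^{n\sigma}\le R^{d\sigma}$.

Assume the second hypothesis. Then $m\ge2$, because $\sigma<1/2$. Moreover
\begin{equation}\label{eq:easy}
n\sigma+1/2\le1/3+(n/3+m)\sigma\le s_*(p).
\end{equation}

\smallskip
(1) \emph{The lowest frequencies.} Let $K=K_0$, so that $M\sim1$. Up to a negligible error, the output lies in $|x-x_0|\le R^{1+\eps}$. By \eqref{eq:crude} and the inequalities of H\"older and Minkowski, $A_{K,B}$ has norm $\lessapprox R^{n\sigma+1/2}$ on $L^p_xL^2_y$. Lemma \ref{lem:transfer}(1) and \eqref{eq:easy} settle this case. From now on $K<K_0$.

\smallskip
(2) \emph{The elliptic region.} Let $|x_0|\ge2R$, so that $w\gtrsim X$ on $B$. Localize the output as in (1) and use \eqref{eq:p2}. If $m\sigma\ge1/2$, then Lemma \ref{lem:transfer}(2) applies with $\Gamma\lessapprox R^{n\sigma}K/X$. Hence
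\[
\|A_{K,B}\|_{p\to p}\lessapprox R^{d\sigma}\,\frac KX\min\Big\{1,\frac XK\Big\}^{2m\sigma}+1\lesssim R^{d\sigma}.
\]
If $m\sigma<1/2$, we interpolate the case $\sigma=1/(2m)$ with the $L^2$ bound $R^{1/2}$. This gives $R^{n\sigma+1/2}$, which suffices by \eqref{eq:easy}.

\smallskip
(3) \emph{The degenerate region, $m\sigma\ge1/2$.} Let $|x_0|<2R$, so that $K\lesssim R^{3/2}$. Split $B$ into $O(\log R)$ sets $\Omega=B\cap\Omega_\kappa$, where $\kappa=2^jK^{-1/3}$, $j\ge0$ and $\kappa K\lesssim R$. Put $\bar K=\min\{K,R\}$ and $\bar\kappa=\min\{1,\kappa K/\bar K\}$. Then
\[
R^{-1/3}\le\bar\kappa\le1,\qquad\min\{1,\kappa\}\sim\bar\kappa\bar K/K,\qquad M\sim R(\bar K/K)^2 .
\]
By Theorem \ref{thm:sq} and Lemma \ref{lem:transfer}(2),
\[
\|A_{K,\Omega}\|_{p\to p}\lessapprox R^{m\sigma}\bar K^{n\sigma}\bar\kappa^{-(1-2n\sigma)_+}(K/\bar K)^{n\sigma+(1-2n\sigma)_+-2m\sigma}+1 .
\]
The last exponent is non-positive, since $m\ge n$ and $2m\sigma\ge1$. Therefore
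\begin{equation}\label{eq:deg}
\|A_{K,\Omega}\|_{p\to p}\lessapprox R^{d\sigma}\bar\kappa^{-(1-2n\sigma)_+}\le R^{s_*(p)}.
\end{equation}

\smallskip
(4) \emph{The degenerate region, $m\sigma<1/2$.} By \eqref{eq:local} and \eqref{eq:crude}, we have $\|A_{K,\Omega}\|_{2\to2}\lesssim(R\bar\kappa)^{1/2}$. Interpolate this with the first bound in \eqref{eq:deg} at $\sigma=1/(2m)$, giving the latter the weight $2m\sigma$. The result is
\[
\|A_{K,\Omega}\|_{p\to p}\lessapprox R^{n\sigma+1/2}\,\bar\kappa^{\,1/2-(3m-2n)\sigma}.
\]
By hypothesis the exponent of $\bar\kappa$ is non-positive. So the right side is largest at $\bar\kappa=R^{-1/3}$, where it equals $R^{1/3+(n/3+m)\sigma}$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:sharp}

Let $\rho\ge0$ be a nonzero bump function supported close to $1$. For $\lambda\in[1/2,2]$ put
\[
G_\lambda(E)=\int\rho(t)e^{-itR(E-\lambda)}\,dt .
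\]
Let $W_0$ be a large constant and $W_0\le W\le R^{2/3}$. We show that
\begin{equation}\label{eq:lower}
\sup_\lambda\|G_\lambda(L)\|_{p\to p}\gtrsim R^{d\sigma-1/2}W^{1/2-n\sigma}.
\end{equation}

\smallskip
(1) \emph{A kernel bound.} Let $\beta\in C_c^\infty(\R^m)$ have small support and equal $1$ near $0$. Write $x=Ru$, $x'=Ru'$, $y-y'=R^2b$, and suppose that $|x'|\lesssim R^{2/3}$. By \eqref{eq:mehler2}, the kernel of $G_\lambda(L)\beta(RD_y)$ equals
\[
R^{-m-n/2}\iint e^{iR\Psi(t,v)}A(t,v)\,dt\,dv .
\]
Here $A$ is a fixed smooth amplitude supported near $(1,0)$, and
\[
\Psi=\lambda t+b\cdot v+|u|^2\Theta(t,v)+O\big(R^{-1/3}(1+|u|)\big),
\]
\[
\Theta=\frac{|v|}2\cot(2|v|t)=\frac1{4t}-\frac t3|v|^2+O(|v|^4).
\]
The error bound for $\Psi$ also holds for its derivatives. If $|u|\notin[1,4]$, then $|\partial_t\Psi|\gtrsim1+|u|^2$, and the integral is $O(R^{-N})$. The Hessian of $\Theta$ at $(1,0)$ is non-degenerate. So for $|u|\in[1,4]$, stationary phase bounds the integral by $CR^{-(m+1)/2}$, uniformly in $b$ and $\lambda$. Thus the kernel is $O(R^{-m-(d+1)/2})$.

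\smallskip
(2) \emph{The test function.} Let $0\ne\phi\in C_c^\infty(\R^n)$, and let $\zeta\ne0$ be a Schwartz function on $\R^m$ with spectrum in $\{\beta=1\}$. Put
\[
f(x,y)=e^{ix_1}\phi(x_1/W,\tilde x/W^{1/2})\zeta(y/R),\qquad V=W^{(n+1)/2}R^m .
\]
Then $\|f\|_r\sim V^{1/r}$ for $1\le r\le2$, and
\[
\|(L-1)f\|_2\lesssim(W^{-1}+W^2R^{-2})\|f\|_2\lesssim W^{-1}\|f\|_2 .
\]
So at least half of the spectral measure of $f$ lies within $O(1/W)$ of $1$. Averaging in $\lambda$ over an interval of comparable length, we find $\lambda\in[1/2,2]$ such that $g=G_\lambda(L)f$ satisfies $\|g\|_2^2\gtrsim WV/R$. By (1), $\|g\|_\infty\lesssim R^{-(d+1)/2}W^{(n+1)/2}$. Since $\|g\|_p\ge\|g\|_2^{2/p}\|g\|_\infty^{-2\sigma}$, we obtain
\[
\frac{\|g\|_p}{\|f\|_p}\gtrsim\Big(\frac WR\Big)^{1/2+\sigma}R^{(d+1)\sigma}W^{-(n+1)\sigma}.
\]
This is \eqref{eq:lower}.

\smallskip
(3) \emph{Conclusion.} The choices $W=W_0$ and $W=R^{2/3}$ give
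\[
\sup_\lambda\|G_\lambda(L)\|_{p\to p}\gtrsim R^{s_*(p)-1/2}.
\]
Since $\|G_\lambda\|_{\sloc,s}\lesssim R^{s-1/2}$, the estimate \eqref{eq:MH} forces $s\ge s_*(p)$. For $E\ge0$ we also have
\[
G_\lambda(E)=\int_0^\infty h(r)(r-E)_+^\delta\,dr,\qquad h(r)=c_\delta\int\rho(t)(Rt)^{\delta+1}e^{-itR(r-\lambda)}\,dt,
\]
and $\int_0^\infty|h(r)|r^\delta\,dr\lesssim R^\delta$. Hence \eqref{eq:BR} implies $\|G_\lambda(L)\|_{p\to p}\lesssim R^\delta$, which forces $\delta\ge s_*(p)-1/2$. \qed

\begin{thebibliography}{99}

\bibitem{BD} J. Bourgain and C. Demeter. The proof of the $\ell^2$ decoupling conjecture. \emph{Ann. of Math.} 182 (2015), 351--389.

\bibitem{CGT} A. Carbery, G. Gasper, and W. Trebels. Radial Fourier multipliers of $L^p(\R^2)$. \emph{Proc. Natl. Acad. Sci. USA} 81 (1984), 3254--3255.

\bibitem{CO} P. Chen and E. M. Ouhabaz. Weighted restriction type estimates for Grushin operators and application to spectral multipliers and Bochner--Riesz summability. \emph{Math. Z.} 282 (2016), 663--678.

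\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora, and L. Yan. Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means. \emph{J. Anal. Math.} 129 (2016), 219--283.

\bibitem{Ch} M. Christ. $L^p$ bounds for spectral multipliers on nilpotent groups. \emph{Trans. Amer. Math. Soc.} 328 (1991), 73--81.

\bibitem{Co} A. C\'ordoba. The Kakeya maximal function and the spherical summation multipliers. \emph{Amer. J. Math.} 99 (1977), 1--22.

\bibitem{DX} F. Dai and Y. Xu. \emph{Approximation theory and harmonic analysis on spheres and balls.} Springer, 2013.

\bibitem{GWZ} L. Guth, H. Wang, and R. Zhang. A sharp square function estimate for the cone in $\R^3$. \emph{Ann. of Math.} 192 (2020), 551--581.

\bibitem{He} W. Hebisch. Multiplier theorem on generalized Heisenberg groups. \emph{Colloq. Math.} 65 (1993), 231--239.

\bibitem{Ho} L. H\"ormander. Estimates for translation invariant operators in $L^p$ spaces. \emph{Acta Math.} 104 (1960), 93--140.

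\bibitem{LR} S. Lee and J. Ryu. Bochner--Riesz means for the Hermite and special Hermite expansions. arXiv:2104.09826.

\bibitem{MM} A. Martini and D. M\"uller. A sharp multiplier theorem for Grushin operators in arbitrary dimensions. \emph{Rev. Mat. Iberoam.} 30 (2014), 1265--1280.

\bibitem{MMN} A. Martini, D. M\"uller, and S. Nicolussi Golo. Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type. \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1191.

\bibitem{MS} A. Martini and A. Sikora. Weighted Plancherel estimates and sharp spectral multipliers for the Grushin operators. \emph{Math. Res. Lett.} 19 (2012), 1075--1088.

\bibitem{MaMe} G. Mauceri and S. Meda. Vector-valued multipliers on stratified groups. \emph{Rev. Mat. Iberoam.} 6 (1990), 141--154.

\bibitem{MNSS} D. M\"uller, L. Niedorf, A. Seeger, and B. Stovall. Bochner--Riesz means on the Heisenberg group. arXiv:2607.02189.

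\bibitem{MuSt} D. M\"uller and E. M. Stein. On spectral multipliers for Heisenberg and related groups. \emph{J. Math. Pures Appl.} 73 (1994), 413--440.

\bibitem{Ni} L. Niedorf. A $p$-specific spectral multiplier theorem with sharp regularity bound for Grushin operators. \emph{Math. Z.} (2022), doi:10.1007/s00209-022-03029-0; arXiv:2110.10058.

\bibitem{OAI} OpenAI. Preprint on the Euclidean local smoothing conjecture in all dimensions, October 2026. Quoted from \cite{Wa}.

\bibitem{RS} D. W. Robinson and A. Sikora. Analysis of degenerate elliptic operators of Gru\v{s}in type. \emph{Math. Z.} 260 (2008), 475--508.

\bibitem{SW} B. Simon and T. Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\bibitem{Si} J. Singh. On Bochner--Riesz means for the Grushin operator and applications. arXiv:2612.43647.

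\bibitem{Tao} T. Tao. The Bochner--Riesz conjecture implies the restriction conjecture. \emph{Duke Math. J.} 96 (1999), 363--375.

\bibitem{Te} F. Temur. The square function estimates for cones in arbitrary dimensions and elliptic quadrics. arXiv:2611.07085.

\bibitem{Th} S. Thangavelu. \emph{Lectures on Hermite and Laguerre expansions.} Princeton University Press, 1993.

\bibitem{Wa} X. Wang. OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective. arXiv:2611.30274.

\end{thebibliography}
\end{document}
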